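\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[sf,bf,compact]{titlesec}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcD}{\mathcal D}
\newcommand{\Risk}{\mathfrak R_N}
\newcommand{\Pin}{\mathsf P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\Shrink}{\mathsf{Shrink}}
\newcommand{\one}{\mathbf 1}
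\newcommand{\idea}[2]{\begin{center}\fbox{\parbox{0.92\linewidth}{\centering\textbf{Idea #1.} #2}}\end{center}}

\title{Exact Minimax Risk and Sharp Adaptation\\ for Learning Linear Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the minimax operator-norm risk of learning a bounded linear operator between Sobolev spaces from Gaussian inputs and noisy outputs. This risk was previously known up to logarithmic factors. It has a factor $\sqrt{\log N}$ on the boundary of the parametric regime and no logarithm elsewhere. In the nonparametric regime the leading constant is a matrix version of Pinsker's constant, and we characterize when it equals the classical one. A single estimator, which uses none of the regularity indices nor the radius of the class, attains the exact risk in all regimes. The results cover inputs too rough to lie in the domain of the operator, for which the rate exponent has a new fourth term. For the roughest inputs that the model admits, we determine the risk up to a constant factor.
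\end{abstract}

\section{Introduction}

Many surrogate models in scientific computing are built by fitting a map between function spaces to examples of its action. In the linear case, the task is to recover an operator $\mcA$ from pairs $(u_i,f_i)$ with
\begin{equation}\label{eq:model}
f_i=\mcA u_i+w_i,\qquad u_i\sim\mathcal{GP}(0,(\Id-\Delta)^{-r_1}),\qquad w_i\sim\mathcal{GP}(0,(\Id-\Delta)^{-r_2}),
\end{equation}
for $1\le i\le N$, where all the fields $u_i,w_i$ are independent and live on the $d$-dimensional torus. Let $\mcO(s,s',R)$ be the set of operators with $\|\mcA\|_{H^s\to H^{-s'}}\le R$. For $t>s$ and $t'>s'$, the minimax risk is
\[
\Risk:=\inf_{\widehat\mcA}\ \sup_{\mcA\in\mcO(s,s',R)}\E\,\|\widehat\mcA-\mcA\|_{H^t\to H^{-t'}} .
\]
Assuming $r_1>s+d/2$, Chen and Sanz-Alonso \cite{CS} found an exponent $\gamma$ such that $N^{-\gamma}\lesssim\Risk\lesssim N^{-\gamma}(\log N)^{3/2}$.

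Our first main result, Theorem~\ref{thm:main}, gives the exact asymptotics of $\Risk$, including the constant, for every $r_1>s$. The exponent is
\begin{equation}\label{eq:gamma}
\gamma=\min\Big\{\frac12,\ \frac{t-s}{2(r_1-s)+d},\ \frac{t'-s'}{(2(-r_2-s')+d)_+},\ \frac{t'-s'}{(d-2(r_1-s))_+}\Big\}.
\end{equation}
The first three terms are those of \cite{CS}. The fourth is finite only for $r_1<s+d/2$, and it arises because unresolved input frequencies act as additional output noise. The risk has order $N^{-\gamma}$ unless the minimum of the last three terms equals $1/2$, in which case it has order $\sqrt{(\log N)/N}$. Theorem~\ref{thm:order} extends this order to $r_1=s$, below which the model is no longer defined on the whole class.

The exact risk is attained by an estimator that depends on none of $s,s',t,t',r_1,r_2,R$. It applies matrix shrinkage to two thin strips of the least-squares coefficient matrix, and calibrates the shrinkage on the regression residuals. The matching lower bound uses randomly rotated operators and a reflection that leaves the data unchanged.

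Our second main result concerns the constant. The rate in \cite{CS} is already forced by operators with one nonzero row or column, so one might expect the constant to be Pinsker's constant for the corresponding vector problem. Proposition~\ref{prop:constant} shows that this is true on the input side if and only if $r_2+t'\ge0$, and on the output side if and only if $r_1\le t$. Otherwise the constant is strictly larger.

Section~\ref{sec:results} states the results and Section~\ref{sec:ideas} explains the three ideas behind them. Section~\ref{sec:risk} proves the upper and lower bounds, and Section~\ref{sec:constant} studies the constant. Supporting estimates and the case $r_1=s$ are in Appendix~\ref{app}.

\subsection{Related work}

A general account of operator learning theory is given in \cite{BFN}. Rates for other classes of linear operators are obtained in \cite{CSpdo,dH,Jin}. The closest work is \cite{CS}, from which we take the model and the insight that two thin strips of the coefficient matrix govern the rate. For the same model, Chen, Li and Sanz-Alonso \cite{CLS} construct a posterior that adapts to $(s,s')$ in a compact set. Their rates also hold up to logarithmic factors and assume $r_1>s+d/2$.

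Exact constants over ellipsoids go back to Pinsker \cite{Pinsker}, and sharp adaptation by blockwise shrinkage to Efromovich and Pinsker \cite{EP}. For scalar responses and random design, sharp constants were found by Goldenshluger and Tsybakov \cite{GT} and by Meister \cite{Meister}. Our estimator borrows the weakly geometric blocks and slightly inflated threshold of Cavalier and Tsybakov \cite{CT}, and the singular value shrinkage of Efron and Morris \cite{EM}. Matsuda \cite{Matsuda} proved that blockwise Efron--Morris shrinkage is sharply adaptive for a fixed number of sequences under quadratic losses. In our problem both indices are infinite, and both the class and the loss are defined by operator norms. This is what produces a different constant.

The threshold $r_1=s+d/2$ is where the input covariance ceases to be trace class on $H^s$. The same threshold appears in the work of Hinrichs et al.\ \cite{HKNPU} on worst-case recovery from noiseless Gaussian measurements.

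\subsection{Notation}

Let $(\varphi_k)_{k\ge1}$ be a real orthonormal basis of $L^2((\R/\mathbb Z)^d)$ with $(\Id-\Delta)\varphi_k=\omega_k^2\varphi_k$ and $1=\omega_1\le\omega_2\le\cdots$. We identify distributions with their coefficient sequences, put $\Omega=\diag(\omega_k)$, and use the norms $\|f\|_{H^s}=\|\Omega^sf\|_{\ell^2}$. With $\kappa=|\mathbb S^{d-1}|/(2\pi)^d$, counting lattice points gives $\omega_k\sim(dk/\kappa)^{1/d}$. Hence, as $x\to\infty$,
\begin{equation}\label{eq:weyl}
\sum_{\omega_k\le x}\omega_k^{p-d}\sim\frac{\kappa x^p}{p}\quad(p>0),\qquad \sum_{\omega_k\le x}\omega_k^{-d}\sim\kappa\log x,\qquad \sum_k\omega_k^{p-d}<\infty\quad(p<0).
\end{equation}

We write $[q]=\{1,\dots,q\}$, $\ell=\log N$, $x_+=\max\{x,0\}$, and $x/0=\infty$ for $x>0$. For a matrix $B$, the submatrix with rows $I$ and columns $J$ is $B_{I,J}$, and $\|B\|$ and $\|B\|_{\rm F}$ are the operator and Frobenius norms. We abbreviate $\Omega_q=\Omega_{[q],[q]}$. The letter $Z$ denotes a matrix of independent standard normal entries, whose size is given by the context. Constants $c,C>0$, the constants in $\lesssim$ and $\asymp$, and terms $o(1)$ may depend on $d,s,s',t,t',r_1,r_2,R$. They are uniform over the operator class and over all block indices. Throughout, $N$ is sufficiently large.

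For $S\succeq0$ and $T\succ0$, the parallel sum \cite{AD} is $S:T=S^{1/2}(\Id+S^{1/2}T^{-1}S^{1/2})^{-1}S^{1/2}$. It satisfies
\begin{equation}\label{eq:parallel}
\langle y,(S:T)y\rangle=\min_z\big\{\langle z,Sz\rangle+\langle y-z,T(y-z)\rangle\big\}.
\end{equation}
It follows that $S:T$ is monotone, homogeneous of degree one and superadditive in $(S,T)$. It also commutes with invertible congruences and is bounded by both $S$ and $T$.

\section{Main results}\label{sec:results}

Let $A=(\langle\mcA\varphi_j,\varphi_k\rangle)_{k,j}$ be the matrix of $\mcA$. The $k$th coefficient of $\mcA u_i$ in \eqref{eq:model} is the Gaussian series $\sum_jA_{kj}\langle u_i,\varphi_j\rangle$. If $r_1\ge s$, its variance is at most $R^2\omega_k^{2s'}$, so it converges almost surely. For $r_1>s+d/2$ this agrees with the usual meaning of $\mcA u_i$. If $r_1<s$, there is $\theta\in\ell^2$ with $\sum_j\theta_j^2\omega_j^{2(s-r_1)}=\infty$, and the series diverges almost surely for a rank-one operator in the class. Thus $r_1\ge s$ is the full range of the model.

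Set
\[
a=t-s,\qquad b=t'-s',\qquad \mu=r_1-s,\qquad \nu=-r_2-s'.
\]
Table~\ref{tab} defines the quantities attached to the input and output sides. The exponent \eqref{eq:gamma} is $\gamma=\min\{1/2,\gamma_\inp,\gamma_\out\}$, and we call a side $\star\in\{\inp,\out\}$ \emph{active} if $\gamma_\star=\gamma$. The definition of $\gamma$ gives
\begin{equation}\label{eq:margins}
a\ge\gamma p_\inp,\qquad b\ge\gamma p_\out,\qquad a>2\gamma\mu,\qquad b>2\gamma\nu_+ .
\end{equation}
For $0<\gamma<1/2$, define the \emph{matrix Pinsker constant} $\Pin(\gamma;\alpha,\eta)=\sup_{q\ge1}\Pin_q(\gamma;\alpha,\eta)$ by
\begin{equation}\label{eq:P}
\Pin_q(\gamma;\alpha,\eta)^2=\sup_S\Big\|\Omega_q^{-\alpha}\int_0^\infty x^{-2\gamma}\big(S(x):\Omega_q^{2\eta}\big)\,dx\ \Omega_q^{-\alpha}\Big\|.
\end{equation}
The supremum is over \emph{admissible} $S$, meaning measurable functions with values in the positive semidefinite $q\times q$ matrices such that $\int_0^\infty S(x)\,dx\preceq\Id$.

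\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & $\star=\inp$ & $\star=\out$\\ \hline
$p_\star$ & $2\mu+d$ & $(2\max\{\nu,-\mu\}+d)_+$\\ \hline
$\gamma_\star$ & $a/p_\inp$ & $b/p_\out$\\ \hline
$h_\star$ & $\kappa/p_\inp$ & $(\kappa/p_\out)\big(\one_{\{\nu\ge-\mu\}}+R^2\one_{\{\nu\le-\mu\}}\big)$\\ \hline
$h'_\star$ & $\kappa/p_\inp$ & $(\kappa/p_\out)\big(\one_{\{\nu\ge-\mu\}}+\frac{2\mu}{d}R^2\one_{\{\nu\le-\mu\}}\big)$\\ \hline
$\Pin_\star$ & $\Pin(\gamma;b,\nu)$ & $\Pin(\gamma;a,\mu)$\\ \hline
\end{tabular}
\caption{Parameters of the two sides. The last three rows are used only for active sides.}\label{tab}
\end{table}

\begin{theorem}[Exact minimax risk]\label{thm:main}
Let $s,s',r_2\in\R$, $R>0$, $r_1>s$, $t>s$ and $t'>s'$. Define
\[
\rho_N=\begin{cases}
\displaystyle\max_{\star\ \mathrm{active}}\ \Pin_\star\,R^{1-2\gamma}\,(h_\star/N)^{\gamma}
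&\text{if }\min\{\gamma_\inp,\gamma_\out\}<\frac12\quad\text{(nonparametric)},\\[2.5mm]
\displaystyle\max_{\star\ \mathrm{active}}\ \big(h'_\star\,(\log N)/N\big)^{1/2}
&\text{if }\min\{\gamma_\inp,\gamma_\out\}=\frac12\quad\text{(critical)},\\[2.5mm]
N^{-1/2}\,\E\,\|\Omega^{\nu-b}Z\,\Omega^{\mu-a}\|
&\text{if }\min\{\gamma_\inp,\gamma_\out\}>\frac12\quad\text{(parametric)}.
\end{cases}
\]
The constants in $\rho_N$ are positive and finite, and
\[
\Risk=(1+o(1))\,\rho_N\qquad\text{as }N\to\infty .
\]
Moreover, the estimator of Subsection~\ref{sec:upper}, which does not depend on $s,s',t,t',r_1,r_2$ or $R$, has maximal risk $(1+o(1))\rho_N$ over $\mcO(s,s',R)$ for each such choice of these parameters.
\end{theorem}

\begin{proof}
In the nonparametric regime, the constant is positive and finite by \eqref{eq:margins} and Proposition~\ref{prop:constant}. In the parametric regime, $\Omega^{\nu-b}$ and $\Omega^{\mu-a}$ are Hilbert--Schmidt, so the expectation is finite by Lemma~\ref{lem:gauss}(ii) and monotone convergence. The upper bound is Proposition~\ref{prop:upper} and the lower bound is Proposition~\ref{prop:lower}.
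\end{proof}

\begin{theorem}[Exact order on the full range]\label{thm:order}
Let $r_1\ge s$, with the other parameters as in Theorem~\ref{thm:main}. Then $\Risk\asymp\sqrt{(\log N)/N}$ if $\min\{\gamma_\inp,\gamma_\out\}=1/2$, and $\Risk\asymp N^{-\gamma}$ otherwise.
\end{theorem}

\begin{proof}
For $r_1>s$ this follows from Theorem~\ref{thm:main}. The case $r_1=s$ is proved in Appendix~\ref{app:endpoint}.
\end{proof}

\begin{remark}[Explicit constants]
By Proposition~\ref{prop:constant}, $\Pin_\star$ equals
\begin{equation}\label{eq:P1}
\Pin_1=\frac1{\sqrt{1-2\gamma}}\Big(\frac{\gamma}{1-\gamma}\Big)^{\gamma}
\end{equation}
on an active input side with $r_2+t'\ge0$, and on an active output side with $r_1\le t$. For example, the parameters $d=1$, $s=s'=r_2=0$, $r_1=t=2$, $t'=1/2$ considered in \cite{CS} give
\[
\Risk\sim\sqrt5\,R^{1/5}\Big(\frac{2}{15\pi N}\Big)^{2/5}.
\]
If instead $t=1$ and $t'=1/10$, only the output side is active, and $\Pin_\out>\Pin_1$.
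\end{remark}

\begin{remark}[Rough inputs]
Take $s=s'=r_1=0$, so that an $L^2$-bounded operator is probed with white noise. For every $r_2\ge0$ the exponent is $\min\{1/2,t/d,t'/d\}$. Smoother observation noise therefore does not improve the rate. At the endpoint $r_1=s$ we obtain neither the leading constant nor adaptation.
\end{remark}

\section{Main ideas}\label{sec:ideas}

We first reduce the problem to estimating a matrix in Gaussian noise. We then explain informally where the constant comes from and why it cannot be improved. Only the first subsection is used in the proofs.

\subsection{Spectral representation and effective noise}

Put $B=\Omega^{-s'}A\Omega^{-s}$, and let $X$ and $Y$ have columns $\Omega^su_i$ and $\Omega^{-s'}f_i$. The model becomes
\begin{equation}\label{eq:matrix}
Y=BX+\Omega^\nu Z,\qquad X=\Omega^{-\mu}G,\qquad\|B\|\le R,
\end{equation}
where $G$ is a standard Gaussian matrix independent of $Z$. The loss is exactly $\|\Omega^{-b}(\widehat B-B)\Omega^{-a}\|$. We write $X_I$ and $G_I$ for the rows of $X$ and $G$ indexed by $I$.

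Fix integers $n\le N/2$ and $M$. Let the columns of $U\in\R^{n\times N}$ and $F\in\R^{M\times N}$ hold the leading coefficients of the $u_i$ and $f_i$. Choose $Q\in\R^{N\times n}$, measurably in $U$, with $Q^\top Q=\Id$ and $UQ=0$. Define
\begin{equation}\label{eq:LS}
\widetilde A=FU^\top(UU^\top)^{-1},\qquad A^\circ=FQ\,(UU^\top)^{-1/2}.
\end{equation}

\begin{lemma}[An observable copy of the error]\label{lem:LS}
Let $\mu\ge0$. Given $U$, the matrices
\[
W=\Omega_M^{-s'}(\widetilde A-A_{[M],[n]})\Omega_n^{-s},\qquad W^\circ=\Omega_M^{-s'}A^\circ\Omega_n^{-s}
\]
are independent, and each has the law of $N^{-1/2}\Gamma^{1/2}Z\Sigma^{1/2}$. Here $\Sigma=N(X_{[n]}X_{[n]}^\top)^{-1}$, and $\Gamma$ is a deterministic matrix satisfying
\begin{equation}\label{eq:Gamma}
\Omega_M^{2\nu}\preceq\Gamma\preceq\Omega_M^{2\nu}+R^2\omega_n^{-2\mu}\Id,\qquad
\sum_{i\le k}\Gamma_{ii}\le\sum_{i\le k}\big(\omega_i^{2\nu}+R^2\omega_{n+i}^{-2\mu}\big)\quad(k\le M).
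\end{equation}
\end{lemma}

\begin{proof}
The matrix $\Xi=\Omega_M^{-s'}(F-A_{[M],[n]}U)$ depends only on the noise and on the input coefficients beyond $n$. It is therefore independent of $U$. Its columns are independent centered Gaussian vectors with covariance
\[
\Gamma=\Omega_M^{2\nu}+\sum_{j>n}\omega_j^{-2\mu}B_{[M],j}B_{[M],j}^\top .
\]
Let $Q_0=U^\top(UU^\top)^{-1/2}$. Since $(Q_0,Q)$ has orthonormal columns, $\Xi Q_0$ and $\Xi Q$ are independent copies of $\Gamma^{1/2}Z$, given $U$. Multiplying them on the right by $(UU^\top)^{-1/2}\Omega_n^{-s}$ gives $W$ and $W^\circ$.

The first part of \eqref{eq:Gamma} follows from $\|B\|\le R$. For the second, the numbers $\beta_j=\sum_{i\le k}B_{ij}^2$ satisfy $\beta_j\le R^2$ and $\sum_j\beta_j\le kR^2$. As $\omega_j^{-2\mu}$ is nonincreasing, $\sum_{j>n}\beta_j\omega_j^{-2\mu}\le R^2\sum_{i\le k}\omega_{n+i}^{-2\mu}$.
\end{proof}

\idea{I}{In the eigenbasis, omitted inputs act as extra Gaussian noise, and the residuals supply an independent copy of the whole least-squares error.}

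\subsection{Strip geometry}

The strict inequalities in \eqref{eq:margins} make a block negligible when its input and output frequencies are both large. What remains is a low-frequency corner and two thin strips. The strips share no rows or columns, so their errors combine as a maximum.

Cut a strip into tall blocks $\Theta$. In each block the noise is almost orthogonal to the columns of $\Theta$, and its Gram matrix $T$ is almost deterministic. The best linear combination of the observed columns then has an error with Gram matrix $(\Theta^\top\Theta):T$. These Gram matrices add along the strip, while the class imposes $\sum\Theta^\top\Theta\preceq R^2\Id$. Measuring position along the strip by the accumulated noise variance leads to \eqref{eq:P}.

\idea{II}{The squared error on a strip is the norm of a weighted sum of parallel sums, and the least favorable operator allocates a matrix-valued budget among them.}

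\subsection{Rotation and reflection}

Suppose that a block of the operator is rotated by a uniformly random orthogonal matrix $O$. Isotropic noise can be rotated along with it, so the data take the form $OV$ with $V$ independent of $O$. Even if $V$ is revealed, changing the sign of $O$ on the orthogonal complement of the range of $V$ changes neither the data nor the law of $O$. The two resulting blocks differ by twice a matrix whose Gram matrix is close to the same parallel sum.

\idea{III}{A reflection produces two equally likely operators that generate the same data. Half of their distance matches the upper bound.}

\section{Minimax risk}\label{sec:risk}

In this section $\mu>0$. Both bounds use the grid
\[
k_0=K:=\lceil\exp(\ell^{1/3})\rceil,\qquad k_{j+1}=\lceil(1+1/\ell)k_j\rceil .
\]
The integer intervals $I=(k_j,k_{j+1}]$ are called \emph{bands}, and $\omega_I:=\omega_{k_{j+1}}$. Then $|I|\ge k_j/\ell$, and $\omega_k=(1+o(1))\omega_I$ uniformly over $I$ and $k\in I$. Let $L$, $n$ and $M$ be the first grid points that are at least $\exp(\ell^{2/3})$, $N/\ell$ and $\exp(\ell^2)$, respectively. There are $O(\ell^3)$ bands in $(K,M]$. For any fixed $c,C>0$,
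\begin{equation}\label{eq:scales}
\ell^C=o(K^c),\qquad K^C=o(L^c),\qquad L^C=o(N^c).
\end{equation}
Let $\mcD$ be the event that all singular values of $G_{[n]}$ are within $2\sqrt n$ of $\sqrt N$. By Lemma~\ref{lem:gauss}(i), $\mathbb P(\mcD^c)\le2e^{-n/2}$. On $\mcD$,
\begin{equation}\label{eq:Sigma}
(1-o(1))\,\Omega_n^{2\mu}\preceq\Sigma\preceq(1+o(1))\,\Omega_n^{2\mu}.
\end{equation}

\subsection{Minimax upper bound}\label{sec:upper}

For $\theta>0$, let $\zeta_\theta$ act on a matrix by replacing each nonzero singular value $\sigma$ with $(\sigma-\theta^2/\sigma)_+$. Put $\epsilon=L^{-1/8}$. For matrices $V,V^\circ$ of equal size, with $V^\circ$ of full column rank, define
\[
\Shrink(V,V^\circ)=\zeta_{1+\epsilon}\big(V\widehat T^{-1/2}\big)\,\widehat T^{1/2},\qquad\widehat T=(V^\circ)^\top V^\circ .
\]
For every invertible $D$,
\begin{equation}\label{eq:shrink}
\Shrink(VD,V^\circ D)=\Shrink(V,V^\circ)D,\qquad\|\Shrink(V,V^\circ)-V\|\le2\|V^\circ\|.
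\end{equation}
The identity holds because $(D^\top\widehat TD)^{1/2}=O\widehat T^{1/2}D$ for some orthogonal $O$. The inequality holds because $\zeta_\theta$ moves each singular value by at most $\theta$.

\medskip\hrule\smallskip
\noindent\textbf{Algorithm: The adaptive estimator $\widehat\mcA$}
\smallskip\hrule\smallskip
\noindent\textbf{Input:} The first $n$ coefficients of each $u_i$ and the first $M$ coefficients of each $f_i$.

\noindent\textbf{Step 1: Regression.} Compute $\widetilde A$ and $A^\circ$ by \eqref{eq:LS}.

\noindent\textbf{Step 2: Corner.} Set $\widehat A_{[L],[L]}=\widetilde A_{[L],[L]}$.

\noindent\textbf{Step 3: Strips.} For bands $I\subseteq(L,M]$ (output strip) and $J\subseteq(L,n]$ (input strip), set
\[
\widehat A_{I,[K]}=\Shrink\big(\widetilde A_{I,[K]},A^\circ_{I,[K]}\big),\qquad
(\widehat A_{[K],J})^\top=\Shrink\big((\widetilde A_{[K],J})^\top,(A^\circ_{[K],J})^\top\big).
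\]
\noindent\textbf{Step 4: Bulk.} For bands $I\subseteq(K,M]$ and $J\subseteq(K,n]$, not both contained in $[L]$, set
\[
\widehat A_{I,J}=\widetilde A_{I,J}\,\one\big\{\|\widetilde A_{I,J}\|>6\|A^\circ_{I,J}\|\big\}.
\]
\noindent\textbf{Output:} The operator $\widehat\mcA$ with matrix $\widehat A$, extended by zero outside $[M]\times[n]$.
\smallskip\hrule\medskip

The rank condition in Step 3 holds almost surely, since these bands have more than $K$ elements.

\begin{proposition}[Minimax upper bound]\label{prop:upper}
In the setting of Theorem~\ref{thm:main},
\[
\sup_{\mcA\in\mcO(s,s',R)}\E\,\|\widehat\mcA-\mcA\|_{H^t\to H^{-t'}}\le(1+o(1))\rho_N .
\]
\end{proposition}

\begin{proof}
Let $\bar\Omega$ be the diagonal matrix with entries $\omega_k$ for $k\le K$, and $\omega_I$ on each band $I$. In the rest of this subsection and in Appendices~\ref{app:corner} and~\ref{app:strips}, we define $B,W,W^\circ$ with $\bar\Omega$ in place of $\Omega$, and put $\widehat B=\bar\Omega^{-s'}\widehat A\,\bar\Omega^{-s}$. By \eqref{eq:shrink}, $\widehat B$ is obtained by applying Steps 2--4 to the pair $(B_{[M],[n]}+W,W^\circ)$.

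Since $\|\bar\Omega\Omega^{-1}-\Id\|\to0$, we have $\|B\|\le\bar R$ with $\bar R=(1+o(1))R$. The loss is at most $1+o(1)$ times the norm of $\bar\Omega^{-b}(\widehat B-B)\bar\Omega^{-a}$. The matrices $\Gamma$ and $\Sigma$ are multiplied on both sides by diagonal matrices tending to the identity. The bounds in \eqref{eq:Gamma} and \eqref{eq:Sigma} are diagonal, so they remain valid up to factors $1+o(1)$. With \eqref{eq:weyl} and \eqref{eq:scales}, they give
\begin{gather}
(1-o(1))\,\Omega_L^{2\nu}\preceq\Gamma_{[L],[L]}\preceq(1+o(1))\,\Omega_L^{2\nu},\label{eq:GammaL}\\
\sum_{i\le k}\Gamma_{ii}\lesssim\ell^2\omega_k^{p_\out}\qquad(k\le M).\label{eq:crude}
\end{gather}

Let $\Err_{\rm corner},\Err_{\rm bulk},\Err_\inp,\Err_\out$ be the norms of the restrictions of $\bar\Omega^{-b}(\widehat B-B)\bar\Omega^{-a}$ to the corner, the bulk and the two strips. These four regions partition $[M]\times[n]$, and the strips have disjoint rows and disjoint columns. Hence
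\[
\|\bar\Omega^{-b}(\widehat B-B)\bar\Omega^{-a}\|\le\Err_{\rm corner}+\Err_{\rm bulk}+\max\{\Err_\inp,\Err_\out\}+\bar R(\omega_n^{-a}+\omega_M^{-b}).
\]
The last term is $o(N^{-\gamma})$, because $a/d>a/p_\inp\ge\gamma$. By Lemmas~\ref{lem:corner}--\ref{lem:strips} below, there is an event $\mathcal G\subseteq\mcD$, with $\mathbb P(\mathcal G^c)\le e^{-cK/\ell}$, whose contribution to the risk is at most $(1+o(1))\rho_N$.

It remains to treat $\mathcal G^c$. By \eqref{eq:shrink}, the loss is always at most $C\ell^6(1+\|W\|+\|W^\circ\|)$. The inverse Wishart formula $\E(G_{[n]}G_{[n]}^\top)^{-1}=\Id/(N-n-1)$ gives
\[
\E\|W\|_{\rm F}^2=\E\|W^\circ\|_{\rm F}^2=N^{-1}\tr\Gamma\ \E\tr\Sigma\le e^{C\ell^2}.
\]
By Cauchy--Schwarz, $\mathcal G^c$ contributes at most $\exp(C\ell^2-cK/\ell)=o(N^{-\gamma})$.
\end{proof}

The three lemmas used above are proved in Appendices~\ref{app:corner} and~\ref{app:strips}. Each holds conditionally on $U$, uniformly on the event $\mcD$.

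\begin{lemma}[Corner]\label{lem:corner}
The expectation of $\Err_{\rm corner}$ is at most $(1+o(1))\rho_N$ in the parametric regime, and is $o(\rho_N)$ in the other two regimes.
\end{lemma}

\begin{lemma}[Bulk]\label{lem:bulk}
With probability at least $1-e^{-cK/\ell}$, we have $\Err_{\rm bulk}\le K^{-c}N^{-\gamma}$.
\end{lemma}

\begin{lemma}[Strips]\label{lem:strips}
With probability at least $1-e^{-cK}$, we have $\Err_\star\le(1+o(1))\rho_N$ if the side $\star$ is active, and $\Err_\star\le L^{-c}N^{-\gamma}$ if it is not.
\end{lemma}

\subsection{Minimax lower bound}\label{sec:lower}

\begin{proposition}[Minimax lower bound]\label{prop:lower}
In the setting of Theorem~\ref{thm:main}, $\Risk\ge(1-o(1))\rho_N$.
\end{proposition}

We work in the model \eqref{eq:matrix}. The following lemma turns any allocation of Gram matrices along a strip into a lower bound. Let $n'$ be the first grid point that is at least $N\ell^2$.

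\begin{lemma}[Reflection bound]\label{lem:reflection}
Fix $q\ge1$. For bands $I\subseteq(L,M]$, put
\[
v_I=\frac1N\sum_{k\in I}\big(\omega_k^{2\nu}+R^2\omega_k^{-2\mu}\one_{\{k>n'\}}\big).
\]
Uniformly over $q\times q$ matrices $S_I\succeq0$ with $\sum_IS_I\preceq R^2\Id$,
\begin{equation}\label{eq:reflection}
\Risk^2\ge(1-o(1))\Big\|\Omega_q^{-a}\sum_I\omega_I^{-2b}\big(S_I:v_I\Omega_q^{2\mu}\big)\,\Omega_q^{-a}\Big\|.
\end{equation}
For bands $I\subseteq(L,n]$ and $v_I=N^{-1}\sum_{k\in I}\omega_k^{2\mu}$, the same bound holds with the exponents $(a,b,\mu)$ in \eqref{eq:reflection} replaced by $(b,a,\nu)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the prior.} Let $O_I$ be independent Haar orthogonal matrices of size $|I|$. Set
\[
B_{I,[q]}=O_I\begin{pmatrix}S_I^{1/2}\\0\end{pmatrix}\quad\text{for }I\subseteq(L,M],\qquad
B_{I,I}=R\,O_I\begin{pmatrix}0_{q\times q}&0\\0&\Id\end{pmatrix}\quad\text{for }I\subseteq(n',M],
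\]
and let all other entries vanish. Since $B_{I,[q]}^\top B_{I,I}=0$, the matrix $B^\top B$ is block diagonal. Its blocks are $\sum_IS_I$ and $R^2$ times orthogonal projections. Thus $\|B\|\le R$, and $\Risk$ is at least the Bayes risk for this prior.

\emph{Step 2: the data.} Lower the standard deviation of the noise in the rows $I$ to $\tau_I=\min_{k\in I}\omega_k^\nu$. This cannot increase the Bayes risk, because the missing noise can be added back. If $I\subseteq(L,n']$, multiply these rows of $Y$ on the right by an $X$-measurable orthogonal matrix that annihilates the last $N-q$ columns of $X_{[q]}$. The last $N-q$ columns of the result are independent pure noise, and we discard them.

In every band, write the remaining noise as $\tau_IO_IZ_I$. By rotation invariance, the $Z_I$ are standard Gaussian and independent of $X$ and $(O_I)$. The observation in band $I$ is then $O_IV_I$, where
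\begin{equation}\label{eq:V}
V_I=\begin{pmatrix}V_I'\\V_I''\end{pmatrix}=\begin{pmatrix}S_I^{1/2}\Phi_I+\tau_IZ_I'\\ D_IZ_I''\end{pmatrix},\qquad\Phi_I\Phi_I^\top=X_{[q]}X_{[q]}^\top .
\end{equation}
Here $Z_I'$ and $Z_I''$ are standard Gaussian matrices and $D_I$ is diagonal. For $I\subseteq(L,n']$ there are $q$ columns and $D_I=\tau_I\Id$. For $I\subseteq(n',M]$ there are $N$ columns, and $V_I''$ consists of the last $|I|-q$ rows of $RX_I+\tau_IZ_I$, so $D_I^2$ has entries $\tau_I^2+R^2\omega_k^{-2\mu}$. In both cases the number of columns is at most $|I|/\ell$, and the entries of $D_I^2$ equal $(1+o(1))Nv_I/|I|$ and are at least $\tau_I^2$.

\emph{Step 3: reflection.} Condition on $X$, on all the $V_I$, on the rows of $Y$ outside $(L,M]$, and on any randomization of the estimator. These are jointly independent of $(O_I)$. Let $\Pi_I$ be the orthogonal projection onto the range of $V_I$, and put $O_I^*=O_I(2\Pi_I-\Id)$. The family $(O_I^*)$ has the same conditional law as $(O_I)$, and $O_I^*V_I=O_IV_I$. So the operator $B^*$ built from $(O_I^*)$ has the same conditional law as $B$ and generates the same data. By the triangle inequality, the conditional risk of any estimator is at least half the expected distance between $B$ and $B^*$. Now
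\[
\tfrac12(B-B^*)_{I,[q]}=O_I(\Id-\Pi_I)\begin{pmatrix}S_I^{1/2}\\0\end{pmatrix}.
\]
Keep only the first $q$ columns, and use $\omega_k^{-b}\ge\omega_I^{-b}$ for $k\in I$. This gives
\begin{equation}\label{eq:half}
\Risk\ge\E\,\Big\|\Omega_q^{-a}\sum_I\omega_I^{-2b}S_I^{1/2}\,(\Id-\Pi_I)_{[q],[q]}\,S_I^{1/2}\,\Omega_q^{-a}\Big\|^{1/2}.
\end{equation}

\emph{Step 4: the projections.} By the Woodbury identity,
\[
(\Id-\Pi_I)_{[q],[q]}=\big(\Id+V_I'(V_I''^\top V_I'')^{-1}V_I'^\top\big)^{-1}.
\]
Apply Lemma~\ref{lem:gauss}(i) with $x=\sqrt{|I|/\ell}$, and take a union bound over the $O(\ell^3)$ bands. With probability tending to one, for all $I$,
\[
V_I''^\top V_I''\succeq(1-o(1))Nv_I\Id,\qquad\|Z_I'\|^2\le9|I|/\ell,\qquad\Phi_I\Phi_I^\top\preceq(1+o(1))N\Omega_q^{-2\mu},
\]
where the last bound holds on $\mcD$. Moreover,
\[
V_I'V_I'^\top\preceq(1+\ell^{-1/2})S_I^{1/2}\Phi_I\Phi_I^\top S_I^{1/2}+(1+\ell^{1/2})\tau_I^2\|Z_I'\|^2\Id,
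\]
and the last term is $o(Nv_I)\Id$. Therefore
\[
(\Id-\Pi_I)_{[q],[q]}\succeq(1-o(1))\big(\Id+v_I^{-1}S_I^{1/2}\Omega_q^{-2\mu}S_I^{1/2}\big)^{-1}.
\]
Inserting this in \eqref{eq:half} proves \eqref{eq:reflection}.

\emph{Step 5: the input strip.} Take $B_{[q],I}=(S_I^{1/2},0)O_I^\top$ for $I\subseteq(L,n]$, and let all other entries vanish. Fix $X$ in the event $\mcD$, and put $N'=(\sqrt N+2\sqrt n)^2\sim N$. The data can be simulated from
\begin{equation}\label{eq:simulate}
\widetilde Y=B_{[q],[n]}+(N')^{-1/2}\,\Omega_q^\nu Z\,\Omega_n^\mu .
\end{equation}
Indeed, the noise in $\widetilde YX_{[n]}$ has independent rows with covariances $\omega_k^{2\nu}G_{[n]}^\top G_{[n]}/N'\preceq\omega_k^{2\nu}\Id$, and the deficit can be added independently. It thus suffices to bound the Bayes risk in \eqref{eq:simulate}. In the rows $I$ of $\sqrt{N'}\,\widetilde Y^\top\Omega_q^{-\nu}$, lower the noise level to $\tau_I=\min_{k\in I}\omega_k^\mu$. These rows then equal $O_IV_I$, with $V_I$ as in \eqref{eq:V} but with $\Phi_I=\sqrt{N'}\,\Omega_q^{-\nu}$ and $D_I=\tau_I\Id$. Steps 3 and 4 now give the second claim.
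\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In the first two cases below, fix an active side $\star$, write $p=p_\star$, and use the corresponding version of Lemma~\ref{lem:reflection}. The weight of band $I$ in that lemma is $\omega_I^{-2\gamma p}$.

\paragraph{Case 1: nonparametric regime.}
Fix $q$ and an admissible $S$ supported in a compact interval $[x_-,x_+]\subset(0,\infty)$. By monotone convergence, such functions suffice in \eqref{eq:P}. Starting from zero, lay consecutive intervals $\mathcal J_I$ of lengths $v_I/R^2$, in the order of the bands. By \eqref{eq:weyl}, both endpoints of $\mathcal J_I$ equal
\[
(1+o(1))\frac{h_\star\omega_I^p}{NR^2}+o(1).
\]
The additive error accounts for the omitted terms with $k\le L$ and for $N^{-1}\sum_{k\le n'}\omega_k^{-2\mu}$, which tends to zero because $\mu>0$. The last endpoint tends to infinity; on the input side this uses $p_\inp>d$. Hence the intervals cover $[x_-,x_+]$, and
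\[
\omega_I^{-2\gamma p}=(1+o(1))\Big(\frac{h_\star}{NR^2x}\Big)^{2\gamma}\qquad\text{uniformly for }x\in\mathcal J_I\cap[x_-,x_+].
\]
Put $S_I=R^2\int_{\mathcal J_I}S(x)\,dx$, so that $\sum_IS_I\preceq R^2\Id$. By \eqref{eq:parallel}, $S_I:v_IT\succeq R^2\int_{\mathcal J_I}(S(x):T)\,dx$ for every $T\succ0$. Apply Lemma~\ref{lem:reflection}, let $N\to\infty$, and then take the supremum over $S$ and $q$. We obtain
\[
\liminf_{N\to\infty}N^{2\gamma}\Risk^2\ge\Pin_\star^2R^{2-4\gamma}h_\star^{2\gamma}.
\]

\paragraph{Case 2: critical regime.}
Take $q=1$. Put $S_I=\ell v_I$ if $\omega_I^p\le N/\ell^2$, and $S_I=0$ otherwise. Then $\sum_IS_I\lesssim1/\ell$, so Lemma~\ref{lem:reflection} applies and gives
\[
\Risk^2\ge(1-o(1))\sum_{I:\ \omega_I^p\le N/\ell^2}\omega_I^{-p}v_I .
\]
These bands cover the frequencies from $\omega_L=N^{o(1)}$ to $N^{1/p+o(1)}$. On the input side, \eqref{eq:weyl} shows that the sum is $(\kappa/p+o(1))\ell/N$. On the output side, the terms $\omega_k^{2\nu}$ in $v_I$ contribute the same amount if $\nu\ge-\mu$. If $\nu\le-\mu$, then $p=d-2\mu$, and the terms $R^2\omega_k^{-2\mu}$, which start at frequency $N^{1/d+o(1)}$, contribute
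\[
(1+o(1))\,R^2\kappa\Big(\frac1p-\frac1d\Big)\frac\ell N=(1+o(1))\,\frac\kappa p\,\frac{2\mu R^2}{d}\,\frac\ell N .
\]
In all cases $\Risk^2\ge(1-o(1))h_\star'\ell/N$.

\paragraph{Case 3: parametric regime.}
Fix $q\ge1$ and $\tau>0$. Give $B_{[q],[q]}$ independent centered normal entries of variance $N^{-1/2}$, and set the other entries to zero. Then $\mathbb P(\|B\|>R)\to0$. Under the posterior, the rows are independent and Gaussian, and row $k$ has covariance $(N^{1/2}\Id+\omega_k^{-2\nu}X_{[q]}X_{[q]}^\top)^{-1}$. Multiplied by $N$, this converges in probability to $\omega_k^{2\nu}\Omega_q^{2\mu}$.

Consider the bounded loss $\min\{\tau,\sqrt N\|\Omega_q^{-b}(\widehat B-B)_{[q],[q]}\Omega_q^{-a}\|\}$. Its Bayes risk is at most $\sqrt N\Risk+\tau\,\mathbb P(\|B\|>R)$. Anderson's inequality \cite{Anderson} states that translating a symmetric convex set cannot increase its measure under a centered Gaussian law. So the posterior mean is a Bayes estimator for this loss, and
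\[
\liminf_{N\to\infty}\sqrt N\,\Risk\ge\E\min\big\{\tau,\|\Omega_q^{\nu-b}Z\Omega_q^{\mu-a}\|\big\}.
\]
Let $\tau\to\infty$ and $q\to\infty$, using monotone convergence.
\end{proof}

\section{The matrix Pinsker constant}\label{sec:constant}

We now show that the finite-dimensional problems \eqref{eq:P} converge at a polynomial rate, and we decide when $q=1$ is already optimal.

\begin{proposition}[Comparison with Pinsker's constant]\label{prop:constant}
Let $0<\gamma<1/2$ and $\alpha>2\gamma\eta_+$, and omit the arguments $(\gamma;\alpha,\eta)$.
\begin{enumerate}
\item[(i)] $\Pin_1$ is given by \eqref{eq:P1}.
\item[(ii)] $\Pin$ is finite, and $0\le\Pin-\Pin_q\le C\omega_q^{-(\alpha-2\gamma\eta)}$, where $C$ depends only on $\gamma,\alpha,\eta$.
\item[(iii)] $\Pin=\Pin_1$ if $\eta\le\alpha$, and $\Pin>\Pin_1$ if $\eta>\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This is Pinsker's calculation. Let $x_0=(1-\gamma)/\gamma$ and $\psi(x)=((x_0/x)^\gamma-1)_+$. Then $\int\psi=1$, and $\psi(x)$ maximizes $z\mapsto x^{-2\gamma}z/(1+z)-x_0^{-2\gamma}z$ over $z\ge0$. Thus $\psi$ is optimal, and
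\[
\Pin_1^2=\int_0^{x_0}x^{-2\gamma}\big(1-(x/x_0)^\gamma\big)\,dx=\frac{x_0^{-2\gamma}}{1-2\gamma}.
\]

(ii) By a change of variables, every scalar function $f\ge0$ and every $\theta>0$ satisfy
\[
\int_0^\infty x^{-2\gamma}(f(x):\theta)\,dx\le\Pin_1^2\Big(\int_0^\infty f\Big)^{1-2\gamma}\theta^{2\gamma}.
\]
Let $S$ be admissible in some dimension $m$, and put $\Lambda=\int x^{-2\gamma}(S(x):\Omega_m^{2\eta})\,dx$. Restricting $z$ in \eqref{eq:parallel} to multiples of $y$ gives $\langle y,(S:T)y\rangle\le\langle y,Sy\rangle:\langle y,Ty\rangle$. Hence
\begin{equation}\label{eq:interp}
\|\Lambda^{1/2}\Omega_m^{-\alpha}y\|\le\Pin_1\|\Omega_m^{-\alpha}y\|^{1-2\gamma}\|\Omega_m^{\eta-\alpha}y\|^{2\gamma}\qquad(y\in\R^m).
\end{equation}
In particular each $\Pin_m$ is finite. Padding $S$ with zeros shows that $\Pin_m$ is nondecreasing in $m$.

For $m>q$, split a unit vector $y$ into its part on $[q]$ and its parts on the sets $\{k>q:2^j\omega_q\le\omega_k<2^{j+1}\omega_q\}$, $j\ge0$. The first part contributes at most $\Pin_q$ to the left side of \eqref{eq:interp}, as one sees by restricting $z$ in \eqref{eq:parallel} to vectors supported on $[q]$. By \eqref{eq:interp}, part $j$ contributes at most $C(2^j\omega_q)^{-(\alpha-2\gamma\eta)}$. Summing over $j$ proves (ii).

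(iii) If $\eta\le\alpha$, the right side of \eqref{eq:interp} is at most $\Pin_1\|y\|$, so $\Pin=\Pin_1$. Suppose that $\eta>\alpha$. Choose $x_1$ with $\int_0^{x_1}\psi=1/2$, and let $g=1$ on $(0,x_1)$ and $g=-1$ on $[x_1,\infty)$. In dimension $m\ge2$, with standard basis $e_1,\dots,e_m$, put
\[
y(x)=e_1+g(x)e_m,\qquad S(x)=\psi(x)\,y(x)y(x)^\top .
\]
Since $\int\psi g=0$, we have $\int S=e_1e_1^\top+e_me_m^\top$, so $S$ is admissible. Also
\[
S:\Omega_m^{2\eta}=\frac{\psi}{1+\psi+\psi\,\omega_m^{-2\eta}}\ yy^\top .
\]
It follows that $\Lambda_{11}\ge(1-\omega_m^{-2\eta})\Pin_1^2$. By dominated convergence, as $m\to\infty$,
\[
\Lambda_{m1}\to\lambda:=\int x^{-2\gamma}\frac{\psi g}{1+\psi}\,dx=x_0^{-\gamma}\int\big(x^{-\gamma}-x_1^{-\gamma}\big)\psi g\,dx>0 .
\]
The norm of $\Omega_m^{-\alpha}\Lambda\Omega_m^{-\alpha}$ is at least the length of its first column. For large $m$, therefore,
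\[
\Pin^4\ge\Lambda_{11}^2+\omega_m^{-2\alpha}\Lambda_{m1}^2\ge\Pin_1^4-2\Pin_1^4\omega_m^{-2\eta}+\tfrac12\lambda^2\omega_m^{-2\alpha}>\Pin_1^4 .\qedhere
\]
\end{proof}

\appendix
\section{Auxiliary materials}\label{app}

Appendix~\ref{app:gauss} collects the Gaussian estimates that we use. Appendices~\ref{app:corner} and~\ref{app:strips} prove Lemmas~\ref{lem:corner}--\ref{lem:strips}, and Appendix~\ref{app:endpoint} completes the proof of Theorem~\ref{thm:order}.

\subsection{Gaussian matrices}\label{app:gauss}

\begin{lemma}\label{lem:gauss}
Let $Z$ be an $m\times q$ standard Gaussian matrix and let $x>0$. The following hold with universal constants.
\begin{enumerate}
\item[(i)] If $q\le m$, then with probability at least $1-2e^{-x^2/2}$ all singular values of $Z$ are within $\sqrt q+x$ of $\sqrt m$.
\item[(ii)] For deterministic $P$ and $Q$, we have $\E\|PZQ\|\asymp\|P\|_{\rm F}\|Q\|+\|P\|\|Q\|_{\rm F}$. With probability at least $1-2e^{-x^2/2}$, the norm $\|PZQ\|$ is within $x\|P\|\|Q\|$ of its mean.
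\item[(iii)] If $P\succeq0$, $\tr P=1$ and $\|P\|\le1/r$ with $r\ge q$, then $\|Z^\top PZ-\Id\|\le C\sqrt{q/r}$ with probability at least $1-2e^{-q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \cite[Theorem II.13]{DS}. Part (ii) combines the two-sided Chevet inequality \cite[Section 8.7]{V} with Gaussian concentration. For (iii), let $y$ be a unit vector. Then $y^\top Z^\top PZy$ is a weighted sum of independent $\chi_1^2$ variables, with mean one. Both the largest weight and the sum of the squared weights are at most $1/r$. By Bernstein's inequality, the deviation from one exceeds $C\sqrt{q/r}$ with probability at most $2e^{-4q}$. A union bound over a $1/4$-net of the sphere with at most $9^q$ points finishes the proof.
\end{proof}

\subsection{Corner and bulk}\label{app:corner}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
By Jensen's inequality, the expected norm of a centered Gaussian vector increases with its covariance. So \eqref{eq:Sigma} and \eqref{eq:GammaL} give
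\[
\E[\Err_{\rm corner}\mid U]\le(1+o(1))N^{-1/2}\,\E\|\Omega_L^{\nu-b}Z\Omega_L^{\mu-a}\| .
\]
In the parametric regime, this is at most $(1+o(1))\rho_N$. In the critical regime, $b-\nu\ge d/2$ and $a-\mu\ge d/2$. By Lemma~\ref{lem:gauss}(ii) and \eqref{eq:weyl}, the bound is then $O(\sqrt{(\log L)/N})=o(\rho_N)$. In the nonparametric regime, it is at most $L^CN^{-1/2}=o(N^{-\gamma})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bulk}]
Fix a bulk block $I\times J$ and put $\sigma=\E[\|W_{I,J}\|\mid U]$. By Lemma~\ref{lem:gauss}(ii), \eqref{eq:Gamma}, \eqref{eq:Sigma} and \eqref{eq:crude},
\[
\sigma\lesssim\ell N^{-1/2}\big(\omega_I^{p_\out/2}\omega_J^\mu+\omega_I^{\nu_+}\omega_J^{p_\inp/2}\big).
\]
Also $\tr\Sigma_{J,J}/\|\Sigma_{J,J}\|\gtrsim|J|\ge K/\ell$. The same lemma therefore shows that $\|W_{I,J}\|$ and $\|W^\circ_{I,J}\|$ both lie in $[\sigma/2,3\sigma/2]$, with probability at least $1-4e^{-cK/\ell}$.

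Work on this event. If the block is kept, then $\|B_{I,J}\|>3\sigma/2\ge\|W_{I,J}\|$. If it is discarded, then $\|B_{I,J}\|\le11\sigma$. In both cases its error is at most $\min\{\bar R,11\sigma\}\lesssim\sigma^{2\gamma}$. By \eqref{eq:margins}, the weighted error is at most a constant times
\[
\omega_I^{-b}\omega_J^{-a}\sigma^{2\gamma}\lesssim\ell N^{-\gamma}\big(\omega_J^{-(a-2\gamma\mu)}+\omega_I^{-(b-2\gamma\nu_+)}\big)\lesssim\ell K^{-c}N^{-\gamma}.
\]
Sum the errors and the failure probabilities over the $O(\ell^6)$ blocks, and use \eqref{eq:scales}.
\end{proof}

\subsection{Strips}\label{app:strips}

We begin with a deterministic description of the shrinkage error.

\begin{lemma}\label{lem:det}
Let $\Theta,V\in\R^{m\times K}$, and let $\Pi$ be the orthogonal projection onto the range of $\Theta$. Suppose that $\|V^\top V-\Id\|\le\delta$ and $\|\Pi V\|\le\delta$, where $10\sqrt K\delta\le\epsilon\le1$. Then $\zeta_{1+\epsilon}(\Theta+V)-\Theta=E+E'$, where
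\[
E^\top E=(\Theta^\top\Theta):\Id,\qquad\|E'\|\le3\sqrt\epsilon\,\min\{1,\|\Theta\|\}.
\]
\end{lemma}

\begin{proof}
Put $V_1=(\Id-\Pi)V$, so that $\|V_1^\top V_1-\Id\|\le2\delta$. The matrix $V_0=V_1(V_1^\top V_1)^{-1/2}$ satisfies $V_0^\top V_0=\Id$, $\Theta^\top V_0=0$ and $\|V-V_0\|\le3\delta$. With $S=\Theta^\top\Theta$, the Gram matrix of $\Theta+V_0$ is $\Id+S$. Hence
\[
\zeta_1(\Theta+V_0)=(\Theta+V_0)S(\Id+S)^{-1},\qquad E:=\zeta_1(\Theta+V_0)-\Theta=(V_0S-\Theta)(\Id+S)^{-1}.
\]
Thus $E^\top E=S(\Id+S)^{-1}=S:\Id$.

It remains to bound $E'=\zeta_{1+\epsilon}(\Theta+V)-\zeta_1(\Theta+V_0)$. The function $(\sigma-\theta^2/\sigma)_+$ is $2$-Lipschitz in each of $\sigma$ and $\theta$. For symmetric matrices $P,P'$ with orthonormal eigenpairs $(\lambda_i,y_i)$ and $(\lambda'_j,y'_j)$, and any function $f$,
\[
\|f(P)-f(P')\|_{\rm F}^2=\sum_{i,j}\big(f(\lambda_i)-f(\lambda'_j)\big)^2\langle y_i,y'_j\rangle^2 .
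\]
Apply this to symmetric dilations and to the odd extension of the shrinkage function. It shows that $\zeta_\theta$ is $2$-Lipschitz in the Frobenius norm. Consequently $\|E'\|\le6\sqrt K\delta+2\epsilon\le3\epsilon$, which suffices if $\|\Theta\|^2\ge\epsilon$.

If $\|\Theta\|^2<\epsilon$, then $\|\Theta+V\|\le\sqrt{1+\epsilon}+3\delta\le1+\epsilon$, so $\zeta_{1+\epsilon}(\Theta+V)=0$. In this case $\|E'\|=\|S(\Id+S)^{-1/2}\|\le\|\Theta\|^2\le\sqrt\epsilon\,\|\Theta\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strips}]
We first treat the output strip, and write $p=p_\out$. For bands $I\subseteq(L,M]$, put
\[
S_I=B_{I,[K]}^\top B_{I,[K]},\qquad v_I=N^{-1}\tr\Gamma_{I,I}.
\]
Then $\sum_IS_I\preceq\bar R^2\Id$.

\emph{Step 1: one band.} We claim that, with probability at least $1-Ce^{-K}$, we can write $(\widehat B-B)_{I,[K]}=E_I+E_I'$ with
\begin{equation}\label{eq:band}
E_I^\top E_I\preceq(1+o(1))\big(S_I:v_I\Omega_K^{2\mu}\big),\qquad
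\|E_I'\|\le K^C\sqrt\epsilon\,\big(\min\{1,\sqrt{v_I}\}+N^{-1/2}\big).
\end{equation}

Suppose first that $\tr\Gamma_{I,I}\ge L^{1/2}\|\Gamma_{I,I}\|$. Put $T=v_I\Sigma_{[K],[K]}$ and $P=\Gamma_{I,I}/\tr\Gamma_{I,I}$. Both $W_{I,[K]}T^{-1/2}$ and $W^\circ_{I,[K]}T^{-1/2}$ have the law of $P^{1/2}Z$. Let $\Pi$ project onto the range of $B_{I,[K]}$, which has dimension at most $K$, and put $\delta_0=\sqrt KL^{-1/4}$. By Lemma~\ref{lem:gauss}(ii) and (iii), with the stated probability both Gram matrices are within $C\delta_0$ of $\Id$, and $\|\Pi W_{I,[K]}T^{-1/2}\|\le C\delta_0$.

In particular, for $\widehat T=(W^\circ_{I,[K]})^\top W^\circ_{I,[K]}$, the singular values of $T^{1/2}\widehat T^{-1/2}$ are $1+O(\delta_0)$. Lemma~\ref{lem:det} therefore applies to $\Theta=B_{I,[K]}\widehat T^{-1/2}$ and $V=W_{I,[K]}\widehat T^{-1/2}$ with $\delta=C\delta_0$, because $KL^{-1/4}=o(\epsilon)$. Set $E_I=E\widehat T^{1/2}$ and $E_I'=E'\widehat T^{1/2}$. Then $E_I^\top E_I=S_I:\widehat T$. The matrix $\widehat T$ lies between $(1\pm o(1))v_I\Omega_K^{2\mu}$, so the eigenvalues of $\widehat T/v_I$ lie in $[K^{-C},K^C]$. This gives both parts of \eqref{eq:band}.

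Suppose now that $\tr\Gamma_{I,I}<L^{1/2}\|\Gamma_{I,I}\|$. By \eqref{eq:Gamma}, $\|\Gamma_{I,I}\|\lesssim|I|^{-1}\tr\Gamma_{I,I}+\omega_n^{-2\mu}$. Since $|I|\ge L/\ell$, it follows that
\[
Nv_I=\tr\Gamma_{I,I}\lesssim L^{1/2}\omega_n^{-2\mu}\le N^{-c}.
\]
Take $E_I=0$. By \eqref{eq:shrink} and Lemma~\ref{lem:gauss}(ii), with the stated probability $\|E_I'\|\le\|W_{I,[K]}\|+2\|W^\circ_{I,[K]}\|\le K^C\sqrt{v_I}$. This again gives \eqref{eq:band}.

\emph{Step 2: summation over bands.} Assume that \eqref{eq:band} holds for all $O(\ell^3)$ bands. By \eqref{eq:crude},
\begin{equation}\label{eq:bandsize}
\omega_I^{-b}\min\{1,\sqrt{v_I}\}\le\omega_I^{-b}v_I^\gamma\lesssim\ell N^{-\gamma}\omega_I^{-(b-\gamma p)}.
\end{equation}
Since $b\ge\gamma p$, \eqref{eq:scales} gives $\sum_I\omega_I^{-b}\|E_I'\|\le L^{-c}N^{-\gamma}$. The matrices $E_I$ occupy disjoint rows, so their Gram matrices add. Therefore
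\[
\Err_\out\le(1+o(1))\,\mathcal E+L^{-c}N^{-\gamma},\qquad
\mathcal E^2:=\Big\|\Omega_K^{-a}\sum_I\omega_I^{-2b}\big(S_I:v_I\Omega_K^{2\mu}\big)\Omega_K^{-a}\Big\|.
\]
If the output side is not active, then $b>\gamma p$. Since $\omega_I\ge\omega_L$, \eqref{eq:bandsize} gives
\[
\mathcal E\le K^C\sum_I\omega_I^{-b}\min\{1,\sqrt{v_I}\}\le L^{-c}N^{-\gamma}.
\]
From now on the output side is active, so $p>0$ and $b=\gamma p$.

\emph{Step 3: nonparametric regime.} Starting from zero, lay consecutive intervals $\mathcal J_I$ of lengths $v_I/\bar R^2$. Put $S(x)=S_I/v_I$ on $\mathcal J_I$, and $S(x)=0$ elsewhere. Then $S$ is admissible, and
\[
S_I:v_I\Omega_K^{2\mu}=\bar R^2\int_{\mathcal J_I}\big(S(x):\Omega_K^{2\mu}\big)\,dx .
\]
For $x\in\mathcal J_I$, \eqref{eq:Gamma} and \eqref{eq:weyl} give
\[
N\bar R^2x\le(1+o(1))\sum_{k\le\max I}\big(\omega_k^{2\nu}+R^2\omega_k^{-2\mu}\big)=(1+o(1))\,h_\out\,\omega_I^p .
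\]
Thus $\omega_I^{-2b}\le(1+o(1))(h_\out/(NR^2x))^{2\gamma}$ on $\mathcal J_I$. By \eqref{eq:P} with $q=K$,
\[
\mathcal E^2\le(1+o(1))\,\Pin_\out^2R^{2-4\gamma}(h_\out/N)^{2\gamma}.
\]

\emph{Step 4: critical regime.} Here $2b=p$ and $\|\Omega^{\mu-a}\|=1$. Bound the parallel sum by $v_I\Omega_K^{2\mu}$ if $\omega_I^p\le N$, and by $S_I$ otherwise. Summation by parts and \eqref{eq:Gamma} give
\[
N\mathcal E^2\le\bar R^2+\sum_{\omega_k^p\le N}\omega_k^{-p}\Gamma_{kk}\le\bar R^2+(1+o(1))\sum_{\omega_k^p\le N}\omega_k^{-p}\big(\omega_k^{2\nu}+R^2\omega_{n+k}^{-2\mu}\big).
\]
By \eqref{eq:weyl}, the terms $\omega_k^{2\nu}$ contribute $(\kappa/p+o(1))\ell$ if $\nu\ge-\mu$, and $O(1)$ otherwise. The terms $R^2\omega_{n+k}^{-2\mu}$ contribute $O(1)$ if $\nu>-\mu$. If $\nu\le-\mu$, then $p=d-2\mu$, and they contribute at most
\[
R^2\omega_n^{-2\mu}\sum_{k\le n}\omega_k^{2\mu-d}+R^2\sum_{k>n,\ \omega_k^p\le N}\omega_k^{-d}=O(1)+R^2\kappa\Big(\frac1p-\frac1d+o(1)\Big)\ell .
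\]
Hence $\mathcal E^2\le(1+o(1))h'_\out\ell/N$.

\emph{Step 5: the input strip.} Transpose the strip. This exchanges $\Gamma$ with $\Sigma$, and $a$ with $b$. The bands are now those in $(L,n]$, with $v_I=N^{-1}\tr\Sigma_{I,I}$. By \eqref{eq:GammaL}, $\Omega_K^{2\nu}$ takes the place of $\Omega_K^{2\mu}$. By \eqref{eq:Sigma}, only the first case of Step 1 occurs. Moreover, with $p=p_\inp$,
\[
\sum_{i\le k}\Sigma_{ii}=(1+o(1))h_\inp\omega_k^p\quad(L\le k\le n),\qquad
\sum_{\omega_k^p\le N}\omega_k^{-p}\Sigma_{kk}=(1+o(1))h'_\inp\ell .
\]
These replace the corresponding bounds on $\Gamma$ in Steps 2--4. In Step 4 we use $\|\Omega^{\nu-b}\|=1$, which follows from \eqref{eq:margins}.
\end{proof}

\subsection{The endpoint \texorpdfstring{$r_1=s$}{r1=s}}\label{app:endpoint}

\begin{proof}[Proof of Theorem~\ref{thm:order} for $\mu=0$]
We work in the model \eqref{eq:matrix}, where now $X=G$, $p_\inp=d$ and $p_\out=2\nu_++d$.

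\emph{Upper bound.} Use Lemma~\ref{lem:LS} with $n=\lfloor N/16\rfloor$. If $X_{[n]}X_{[n]}^\top\succeq(N/4)\Id$ fails, return zero. This has probability at most $2e^{-N/32}$, and the loss is then at most $R$. Otherwise $\Sigma\preceq4\Id$ and $\Gamma\preceq(1+R^2)\Omega_M^{2\nu_+}$.

Let $\mathcal I_j=\{k:2^j\le\omega_k<2^{j+1}\}$. By Lemma~\ref{lem:gauss}(ii), the root mean square norm of $W$ on the block $\mathcal I_i\times(\mathcal I_j\cap[n])$ is at most a constant times
\[
z_{ij}=N^{-1/2}2^{i\nu_++d\max\{i,j\}/2}.
\]
Keep the least-squares block if $z_{ij}\le1$, and set it to zero otherwise. Finitely many blocks are kept, and we take $M$ large enough to contain them. The weighted error of each block has root mean square norm at most a constant times $e_{ij}=2^{-ib-ja}\min\{1,z_{ij}\}$. The squared norm of a block row or block column is at most the sum of the squared norms of its blocks. Hence
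\[
\Risk\lesssim N^{-a/d}+\sum_i\Big(\sum_{j\ge i}e_{ij}^2\Big)^{1/2}+\sum_j\Big(\sum_{i>j}e_{ij}^2\Big)^{1/2},
\]
where the first term accounts for the columns beyond $n$ and is at most $N^{-\gamma}$. With $g(z)=\min\{z^{-2\gamma},z^{1-2\gamma}\}\le1$,
\[
N^\gamma e_{ij}=\begin{cases}
2^{-i(b-2\gamma\nu_+)}\cdot2^{-j(a-\gamma p_\inp)}g(z_{ij}),&j\ge i,\\
2^{-ja}\cdot2^{-i(b-\gamma p_\out)}g(z_{ij}),&i>j.
\end{cases}
\]
By \eqref{eq:margins}, the first factor is summable over the outer index. Along the inner index, $z_{ij}$ grows geometrically and is at least $N^{-1/2}$. So the squares of the second factor sum to $O(1)$ if $\gamma<1/2$ or if the corresponding side is not active. In the remaining case they sum to $O(\ell)$. This proves the upper bound.

\emph{Lower bound.} Case 3 in the proof of Proposition~\ref{prop:lower}, with $q=\tau=1$, is valid for $\mu=0$ and gives $\Risk\gtrsim N^{-1/2}$. For the other terms, let $(\alpha,p)$ be $(a,p_\inp)$ or $(b,p_\out)$, and consider the sequence model
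\begin{equation}\label{eq:sequence}
y_k=\theta_k+\sqrt{v_k}\,z_k\quad(k\le m),\qquad v_k=c_0\,\omega_k^{p-d}/N,\qquad c_0=\min\{1/9,R^2/64\}.
\end{equation}
Here the $z_k$ are independent standard normal variables, and $\theta_k=\pm\sqrt{v_k}$ with independent uniform signs. Let $m$ be the largest index with $\omega_m^p\le c_1N$. We choose $c_1$ so small that $\|\theta\|\le R/2$, and that $m\le N$ when $p=d$. A two-point bound in each coordinate gives $\E|\widehat\theta_k-\theta_k|\ge c\sqrt{v_k}$ for every estimator. By Jensen's inequality,
\[
\E\|\Omega_m^{-\alpha}(\widehat\theta-\theta)\|\ge c\Big(\sum_{k\le m}\omega_k^{-2\alpha}v_k\Big)^{1/2}.
\]
By \eqref{eq:weyl}, this has order $N^{-\alpha/p}$ if $\alpha/p<1/2$, and order $\sqrt{\ell/N}$ if $\alpha/p=1/2$. It remains to embed \eqref{eq:sequence} in the operator problem.

For the input side, place $\theta$ in the first row of $B$. With probability tending to one, $\|X_{[m]}\|^2\le9N$. On this event the data can be simulated from \eqref{eq:sequence}, by the argument following \eqref{eq:simulate}.

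For the output side, place $\theta$ in the first column of $B$. Fill the next $q$ columns of the first $m$ rows with $RZ'/(4\sqrt q)$, where $Z'$ is an independent standard Gaussian matrix. Let $X_1$ be the first row of $X$, and let $X'$ consist of the next $q$ rows. Keep $N$ fixed and let $q\to\infty$. With probability tending to one, $\|B\|\le R$ and $X'^\top X'\succeq(q/2)\Id$. Condition on such an $X$ and integrate out $Z'$. The rows $k\le m$ of $Y$ are then $\theta_kX_1$ plus independent Gaussian vectors with covariances at least
\[
(\omega_k^{2\nu}+R^2/32)\,\Id\succeq2Nv_k\,\Id .
\]
The event $\|X_1\|^2\le2N$ has probability at least $1/2$. On it, these rows can be simulated by adding independent noise to $y_kX_1$. Finally, clipping each $\widehat\theta_k$ to $[-\sqrt{v_k},\sqrt{v_k}]$ does not increase the loss in $\theta$ and bounds that loss by $R$. So the event $\|B\|>R$ contributes nothing in the limit $q\to\infty$, and the lower bound for \eqref{eq:sequence} transfers to $\Risk$ up to a constant factor.
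\end{proof}

\end{document}
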